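\documentclass{amsart}

\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{situation}[subsection]{Situation}

\numberwithin{equation}{section}

\begin{document}

\title{Invariant rings through Krull's intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorem of Alper and de Jong that
adequacy implies finite generation of invariants. Their proof rests on the
descent of finite type along universally submersive morphisms. Ours uses one
adic completion and Krull's intersection theorem instead. The same argument
shows that pure subalgebras of finitely generated algebras are finitely
generated.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

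\section{Introduction}
\label{section-introduction}

\noindent
Let a geometrically reductive group act on an algebra of finite type over a
field. Nagata proved in \cite{nagata} that the invariants again form an
algebra of finite type. What his argument needs from the group is that every
invariant of a quotient algebra has a power which lifts to an invariant.
Seshadri treated group schemes over a universally Japanese base in
\cite{seshadri}. For group schemes with the lifting property over any
Noetherian ring, Franjou and van der Kallen \cite{fvdk} gave an elementary
proof, which follows Springer \cite{springer} and reduces to graded algebras
(see also \cite{vdk}).

\medskip\noindent
In \cite{adj}, Alper and de Jong made the lifting property into an axiom,
called adequacy. They work with a ring map $R \to A$ and an abelian
$\otimes$-category $\mathcal{C}$ having a unit $\mathcal{O}$ and a faithful
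exact $\otimes$-functor $F$ to $A$-modules. The role of invariants is played
by $\Gamma = \text{Mor}_{\mathcal{C}}(\mathcal{O}, -)$. Suppose that $R$ is
Noetherian, that $A$ is of finite type over $R$, and that $\mathcal{C}$ is
adequate and has well-behaved direct sums. Their main theorem
\cite[Theorem 13.5]{adj} says that for a finite type, locally finite, weakly
commutative ring object $\mathcal{A}$,
\begin{enumerate}
\item the $R$-algebra $\Gamma(\mathcal{A})$ is finitely generated, and
\item $\Gamma$ takes finite type $\mathcal{A}$-modules to finite
$\Gamma(\mathcal{A})$-modules.
\end{enumerate}
This covers algebraic stacks as well as actions and coactions of bialgebras.

\medskip\noindent
Passing to graded algebras does not suffice here. It gives no control over
the degree zero part $\Gamma(\mathcal{O}) \subset A$, whose finite generation
is already a case of (1). The proof in \cite{adj} first shows that
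$\Gamma(\mathcal{A})$ is Noetherian and that
$\text{Spec}(F(\mathcal{A})) \to \text{Spec}(\Gamma(\mathcal{A}))$ is
universally submersive. It then quotes \cite[Theorem 6.2.1]{alper}, by which
finite type descends along such morphisms. We know of no other proof in this
generality. Descent theorems of this kind take real work. For instance,
Hashimoto's proof in \cite{hashimoto-pure} for pure subalgebras uses a local
criterion of Onoda, a reduction to an excellent base, and Raynaud--Gruson
flattening.

\medskip\noindent
In this paper we prove the full theorem (Theorem \ref{theorem-main}) from the
axioms and the four textbook facts listed below. Write
$B = \Gamma(\mathcal{A})$ and $C = F(\mathcal{A})$. Noetherian induction leaves
the case where $B$ is a domain and both $B/fB$ and $B[1/f]$ are of finite type,
for some $f \neq 0$. Choose a finite type subalgebra $B_0 \subset B$ which
accounts for both, and let $S$ be its $f$-adic completion. Each $b \in B$ has
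an $f$-adic expansion $\hat b \in S$, and $b - \hat b$ is divisible by every
power of $f$ in $B \otimes_{B_0} S$. By Krull's intersection theorem in the
Noetherian ring $C \otimes_{B_0} S$, a single element $1 - fg$ kills all these
differences. Adequacy allows us to take $g$ in $B \otimes_{B_0} S$. The
finitely many elements of $B$ which occur in $g$ then generate $B$ over $B_0$.
No valuation rings, submersions, flattening or excellence are involved, and we
do not need to know in advance that $B$ is Noetherian. The last section, which
is not needed for the main theorem, recovers Hashimoto's result in the same
way.

\medskip\noindent
Several ingredients are old. The induction and its division into two cases go
back to Nagata. They appear in \cite{adj}, as do the formal facts of
Section \ref{section-setup}, Lemma \ref{lemma-finite}, and the idea of the
argument for modules. Lemma \ref{lemma-generic} is well known, see
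\cite{giral} and \cite{onoda}. The use of adequacy in Lemma \ref{lemma-krull}
is a form of the classical fact that invariants separate disjoint invariant
closed sets. Completions have been applied to finite generation of subalgebras
before, see \cite{fogarty}, \cite{onoda} and \cite{hashimoto-quotients}. What
we believe to be new is the pair of Lemmas \ref{lemma-krull} and
\ref{lemma-completion}, which replaces the descent theorem.

\subsection*{Conventions}
Rings are commutative with $1$, except that commutativity of ring objects is
always stated. Besides Hilbert's basis theorem we use the following results
from \cite{am}.
\begin{enumerate}
\item[(i)] (Nullstellensatz, 7.9.) A field which is of finite type over a field
$K$ is finite over $K$.
\item[(ii)] (Artin--Tate, 7.8.) Let $R$ be Noetherian and let $B \subset D$ be
$R$-algebras. If $D$ is of finite type over $R$ and finite over $B$, then $B$
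is of finite type over $R$.
\item[(iii)] (Completion, 10.14, 10.15, 10.26.) If $D$ is Noetherian and
$f \in D$, then the $f$-adic completion $S$ of $D$ is Noetherian and flat over
$D$, and $S/f^nS = D/f^nD$ for all $n$.
\item[(iv)] (Krull, 10.17.) If $D$ is Noetherian and $f \in D$, then
$\bigcap_n f^nD$ is annihilated by an element of $1 + fD$. (One element
suffices because the ideal is finitely generated.)
\end{enumerate}

\section{Setup}
\label{section-setup}

\noindent
We recall the setting of \cite{adj} and check the formal facts we need.

\begin{situation}
\label{situation-category}
We are given
\begin{enumerate}
\item a ring map $R \to A$,
\item an $R$-linear abelian category $\mathcal{C}$, an $R$-bilinear functor
$\otimes : \mathcal{C} \times \mathcal{C} \to \mathcal{C}$, and an object
$\mathcal{O}$,
\item a faithful exact $R$-linear functor $F : \mathcal{C} \to \text{Mod}_A$
with $F(\mathcal{O}) = A$, together with bifunctorial isomorphisms
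$F(\mathcal{F}) \otimes_A F(\mathcal{G}) \cong
F(\mathcal{F} \otimes \mathcal{G})$, and
\item functorial isomorphisms
$(\mathcal{F} \otimes \mathcal{G}) \otimes \mathcal{H} \cong
\mathcal{F} \otimes (\mathcal{G} \otimes \mathcal{H})$ and
$\mathcal{O} \otimes \mathcal{F} \cong \mathcal{F} \cong
\mathcal{F} \otimes \mathcal{O}$ which $F$ takes to the usual ones.
\end{enumerate}
We put $\Gamma(\mathcal{F}) = \text{Mor}_{\mathcal{C}}(\mathcal{O},
\mathcal{F})$. This functor is left exact, and $s \mapsto F(s)(1)$ identifies
$\Gamma(\mathcal{F})$ with an $R$-submodule of $F(\mathcal{F})$.
\end{situation}

\begin{definition}
\label{definition-objects}
In Situation \ref{situation-category} we use the following terms.
\begin{enumerate}
\item An object $\mathcal{F}$ is {\it of finite type} if $F(\mathcal{F})$ is a
finite $A$-module. It is {\it locally finite} if it is a filtered colimit of
finite type objects and $F$ preserves this colimit.
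\item A {\it ring object} is an object $\mathcal{A}$ with morphisms
$\mathcal{O} \to \mathcal{A}$ and
$\mathcal{A} \otimes \mathcal{A} \to \mathcal{A}$ making $F(\mathcal{A})$ an
associative unital $A$-algebra. It is {\it weakly commutative} if this algebra
is commutative, and a {\it finite type ring object} if this algebra is
finitely generated.
\item An {\it $\mathcal{A}$-module} is an object $\mathcal{F}$ with a morphism
$\mathcal{A} \otimes \mathcal{F} \to \mathcal{F}$ making $F(\mathcal{F})$ an
$F(\mathcal{A})$-module. It is a {\it finite type $\mathcal{A}$-module} if the
latter module is finitely generated. An {\it ideal} is a submodule of
$\mathcal{A}$.
\end{enumerate}
\end{definition}

\begin{definition}
\label{definition-axioms}
In Situation \ref{situation-category} we consider two axioms.
\begin{enumerate}
\item[(D)] All direct sums exist in $\mathcal{C}$, and they are preserved by
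$\otimes$, $F$ and $\Gamma$.
\item[(A)] If $\mathcal{A} \to \mathcal{B}$ is a surjection of weakly
commutative ring objects and $\mathcal{A}$ is locally finite, then every
element of $\Gamma(\mathcal{B})$ has a positive power in the image of
$\Gamma(\mathcal{A})$.
\end{enumerate}
\end{definition}

\noindent
Since $F$ is faithful and exact, it detects whether a morphism is zero,
injective or surjective. Hence a morphism factors through a given subobject of
its target, or a given quotient of its source, as soon as it does so after
applying $F$. In particular a subobject $\mathcal{G} \subset \mathcal{F}$ is
determined by $F(\mathcal{G})$. So the submodules of an $\mathcal{A}$-module
$\mathcal{F}$ satisfy the ascending chain condition whenever $F(\mathcal{F})$
is a Noetherian $F(\mathcal{A})$-module.

\begin{lemma}
\label{lemma-formal}
In Situation \ref{situation-category} assume (D). Let $\mathcal{A}$ be a weakly
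commutative ring object, and put $B = \Gamma(\mathcal{A})$ and
$C = F(\mathcal{A})$.
\begin{enumerate}
\item $B$ is an $R$-subalgebra of $C$. For an $\mathcal{A}$-module
$\mathcal{F}$, the subset $\Gamma(\mathcal{F}) \subset F(\mathcal{F})$ is a
$B$-submodule, and each $s \in \Gamma(\mathcal{F})$ defines a morphism of
modules $\mathcal{A} \to \mathcal{F}$ inducing $c \mapsto cs$.
\item Kernels, images and cokernels of morphisms of modules are modules. The
quotient $\mathcal{A}/\mathcal{I}$ by an ideal is a weakly commutative ring
object.
\item If $f \in B$ is invertible in $C$, then $f^{-1} \in B$.
\item For every set of variables $X$ there is a weakly commutative ring object
$\mathcal{A}[X]$ with $F(\mathcal{A}[X]) = C[X]$ and
$\Gamma(\mathcal{A}[X]) = B[X]$.
\item If $\mathcal{A}$ is locally finite, then so are
$\mathcal{A}/\mathcal{I}$ and $\mathcal{A}[X]$.
\end{enumerate}
\end{lemma}

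\begin{proof}
The morphism in (1) is
$\mathcal{A} \cong \mathcal{A} \otimes \mathcal{O} \xrightarrow{1 \otimes s}
\mathcal{A} \otimes \mathcal{F} \to \mathcal{F}$. Applying $\Gamma$ to it shows
that $Bs \subset \Gamma(\mathcal{F})$, which gives the rest of (1). In (2), the
required multiplication maps exist after applying $F$, and $\otimes$ preserves
surjections, so they exist in $\mathcal{C}$ by the factorization property
above. In (3), the morphism $f : \mathcal{A} \to \mathcal{A}$ is an
isomorphism because it becomes one under $F$, so $fB = B$. For (4), take the
direct sum of copies of $\mathcal{A}$ indexed by the monomials in $X$, and
multiply summand by summand using (D). Finally, by (D) all colimits exist and
$F$ preserves them. Thus $\mathcal{F}$ is locally finite if and only if
$F(\mathcal{F})$ is the sum of the $F(\mathcal{G})$ over the finite type
subobjects $\mathcal{G} \subset \mathcal{F}$. This condition passes to
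quotients and direct sums, whence (5).
\end{proof}

\section{Adequacy}
\label{section-adequacy}

\noindent
Axiom (A) enters the proof only through the two lemmas of this section. In
both we are in Situation \ref{situation-category}, axioms (D) and (A) hold,
$\mathcal{A}$ is a locally finite, weakly commutative ring object,
$B = \Gamma(\mathcal{A})$, and $C = F(\mathcal{A})$.

\begin{lemma}
\label{lemma-finite}
Let $\mathcal{I} \subset \mathcal{A}$ be an ideal such that
$\Gamma(\mathcal{A}/\mathcal{I})$ is of finite type over $R$. Then
$\Gamma(\mathcal{A}/\mathcal{I})$ is a finite module over some finite type
$R$-subalgebra of $B$.
\end{lemma}

\begin{proof}
Choose finitely many algebra generators, lift a positive power of each to $B$
by (A), and take the subalgebra generated by the lifts.
\end{proof}

\noindent
The second lemma says that Krull's theorem passes to invariants, even after a
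base change. The ring $B'$ in it is not assumed to be Noetherian.

\begin{lemma}
\label{lemma-krull}
Let $B'$ be a $B$-algebra and put $C' = C \otimes_B B'$. Assume that
\begin{enumerate}
\item $C'$ is Noetherian, and
\item $B' \to C'$ is injective.
\end{enumerate}
Then for every $f \in B'$ there is a $g \in B'$ such that $1 - fg$ annihilates
$\bigcap_n f^nB'$.
\end{lemma}

\begin{proof}
Put $N = \bigcap_n f^nB'$. Choose $y_1, \ldots, y_r \in N$ which generate the
ideal $NC'$, and let $J \subset C'$ be the annihilator of this ideal. By (iv),
$J$ meets $1 + fC'$. In other words, $f$ is invertible in $C'/J$.

\medskip\noindent
We realize $C'/J$ in $\mathcal{C}$ using Lemma \ref{lemma-formal}. Write
$B' = B[X]/I$ and put $\mathcal{P} = \mathcal{A}[X]$. The elements of
$I \subset \Gamma(\mathcal{P})$ define a morphism
$\bigoplus_I \mathcal{P} \to \mathcal{P}$, whose cokernel $\mathcal{A}'$ has
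$F(\mathcal{A}') = C[X]/IC[X] = C'$. Every element of $B'$ comes from
$\Gamma(\mathcal{P})$, so $B' \subset \Gamma(\mathcal{A}')$. Hence we can form
the ideal
$$
\mathcal{J} = \text{Ker}\bigl(
\mathcal{P} \xrightarrow{(y_1, \ldots, y_r)} (\mathcal{A}')^{\oplus r}
\bigr),
$$
and $F(\mathcal{P}/\mathcal{J}) = C'/J$.

\medskip\noindent
By Lemma \ref{lemma-formal}(3), the inverse of $f$ in $C'/J$ lies in
$\Gamma(\mathcal{P}/\mathcal{J})$. By (A) applied to
$\mathcal{P} \to \mathcal{P}/\mathcal{J}$, some power $f^{-m}$ with $m > 0$ is
the image of an element of $B[X]$, and so of an element $h \in B'$. Then
$1 - f^mh \in J$, and we take $g = f^{m-1}h$.
\end{proof}

\section{Preliminary results}
\label{section-preliminary}

\noindent
The two lemmas here concern only rings. The first gives finite generation
after inverting some $f$, and the second lets us dispense with inverting it.

\begin{lemma}
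\label{lemma-generic}
Let $R$ be Noetherian, let $C$ be a finite type $R$-algebra, and let
$B \subset C$ be a subalgebra which is a domain. Then $B[1/f]$ is of finite
type over $R$ for some nonzero $f \in B$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $B$. The localization $C \otimes_B K$ is a
nonzero finite type $K$-algebra. Let $L$ be its quotient by a maximal ideal,
and let $D \supset B$ be the image of $C$ in $L$. By (i), each of finitely many
generators of the $R$-algebra $D$ satisfies a monic equation over $K$. If $f$
is a common denominator of the coefficients, then $D[1/f]$ is finite over
$B[1/f]$. Now apply (ii).
\end{proof}

\begin{lemma}
\label{lemma-completion}
Let $B_0$ be a Noetherian subring of a ring $B$, and let $f \in B_0$. Let $S$
be the $f$-adic completion of $B_0$ and put $B' = B \otimes_{B_0} S$. Assume
that
\begin{enumerate}
\item $B = B_0 + fB$,
\item every element of $B/B_0$ is killed by a power of $f$, and
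\item $1 - fg$ annihilates $\bigcap_n f^nB'$ for some $g \in B'$.
\end{enumerate}
Then $B$ is of finite type over $B_0$.
\end{lemma}

\begin{proof}
Write $g = \sum_{j=1}^r b_j \otimes s_j$ and put
$B_1 = B_0[b_1, \ldots, b_r]$. We show that $B = B_1$.

\medskip\noindent
Let $b \in B$. Applying (1) repeatedly, we find $a_0, a_1, \ldots \in B_0$ such
that $b - \sum_{i<n} a_if^i \in f^nB$ for all $n$. Put
$\hat b = \sum_i a_if^i \in S$. Since also
$\hat b - \sum_{i<n} a_if^i \in f^nS$, the element
$$
y = b \otimes 1 - 1 \otimes \hat b
$$
lies in $\bigcap_n f^nB'$. So $y = fgy$ by (3). By (2) we can choose $m$ with
$f^mb \in B_0$, and then $f^my \in 1 \otimes S$. Therefore
$$
b \otimes 1 = 1 \otimes \hat b + g^m \cdot f^my
$$
lies in the $S$-subalgebra of $B'$ generated by $g$. As $b$ was arbitrary,
$B_1 \otimes_{B_0} S \to B'$ is surjective, that is,
$(B/B_1) \otimes_{B_0} S = 0$. But by (2) the module $B/B_1$ is an increasing
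union of $B_0/f^nB_0$-modules, and $S/f^nS = B_0/f^nB_0$. Hence
$B/B_1 = (B/B_1) \otimes_{B_0} S = 0$.
\end{proof}

\section{The main result}
\label{section-main}

\begin{theorem}[{\cite[Theorem 13.5]{adj}}]
\label{theorem-main}
In Situation \ref{situation-category} suppose that $R$ is Noetherian, that $A$
is a finite type $R$-algebra, and that (D) and (A) hold. Let $\mathcal{A}$ be a
finite type ring object which is locally finite and weakly commutative. Then
\begin{enumerate}
\item $\Gamma(\mathcal{A})$ is of finite type over $R$, and
\item $\Gamma(\mathcal{F})$ is a finite $\Gamma(\mathcal{A})$-module for every
finite type $\mathcal{A}$-module $\mathcal{F}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $B = \Gamma(\mathcal{A})$ and $C = F(\mathcal{A})$. The ring $C$ is of
finite type over $R$, hence Noetherian. The hypotheses on $\mathcal{A}$ pass to
its quotients by ideals. So in proving (1) we may assume, by Noetherian
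induction, that (1) holds for $\mathcal{A}/\mathcal{I}$ whenever
$\mathcal{I} \neq 0$. By Lemma \ref{lemma-finite}, each such
$\Gamma(\mathcal{A}/\mathcal{I})$ is finite over a finite type subalgebra of
$B$. We may also assume $B \neq 0$.

\medskip\noindent
Suppose first that some nonzero $f \in B$ is a zero divisor in $C$. Then both
the kernel $\mathcal{K}$ and the image $f\mathcal{A}$ of
$f : \mathcal{A} \to \mathcal{A}$ are nonzero ideals. Since
$f\mathcal{A} \cong \mathcal{A}/\mathcal{K}$, we have an exact sequence of
$B$-modules
$$
0 \longrightarrow \Gamma(\mathcal{A}/\mathcal{K}) \longrightarrow B
\longrightarrow \Gamma(\mathcal{A}/f\mathcal{A}).
$$
Choose a finite type subalgebra $B_0 \subset B$ over which both outer terms are
finite. As $B_0$ is Noetherian, $B$ is finite over $B_0$, and (1) follows.

\medskip\noindent
Suppose now that there is no such element. Then $B$ is a domain, and
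Lemma \ref{lemma-generic} gives a nonzero $f \in B$ with $B[1/f]$ of finite
type over $R$. Applying $\Gamma$ to
$$
0 \longrightarrow \mathcal{A} \xrightarrow{\ f\ } \mathcal{A}
\longrightarrow \mathcal{A}/f\mathcal{A} \longrightarrow 0
$$
embeds $B/fB$ in $\Gamma(\mathcal{A}/f\mathcal{A})$. Thus $B/fB$ is a finite
module over a finite type subalgebra $B_0 \subset B$. After adjoining finitely
many elements to $B_0$ we have
$$
f \in B_0, \qquad B = B_0 + fB, \qquad B_0[1/f] = B[1/f].
$$
So conditions (1) and (2) of Lemma \ref{lemma-completion} hold. Let $S$ be the
$f$-adic completion of $B_0$, and put
$$
B' = B \otimes_{B_0} S, \qquad C' = C \otimes_B B' = C \otimes_{B_0} S.
$$
The ring $C'$ is of finite type over $S$, hence Noetherian, and $B' \to C'$ is
injective because $S$ is flat over $B_0$. Lemma \ref{lemma-krull} therefore
supplies condition (3) of Lemma \ref{lemma-completion}. We conclude that $B$ is
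of finite type over $B_0$, and so over $R$. This proves (1).

\medskip\noindent
We turn to (2). By (1) and Lemma \ref{lemma-finite}, $B$ is Noetherian and
$\Gamma(\mathcal{A}/\mathcal{I})$ is a finite $B$-module for every ideal
$\mathcal{I}$. Since $F(\mathcal{F})$ is a Noetherian $C$-module, we can choose
a submodule $\mathcal{G} \subset \mathcal{F}$ which is maximal among those with
$\Gamma(\mathcal{G})$ finite over $B$. Let $s \in \Gamma(\mathcal{F})$ and put
$\mathcal{G}' = \mathcal{G} + \mathcal{A}s$. Then
$\mathcal{G}'/\mathcal{G} \cong \mathcal{A}/\mathcal{I}$ for some ideal
$\mathcal{I}$, and the exact sequence
$$
0 \longrightarrow \Gamma(\mathcal{G}) \longrightarrow \Gamma(\mathcal{G}')
\longrightarrow \Gamma(\mathcal{A}/\mathcal{I})
$$
shows that $\Gamma(\mathcal{G}')$ is finite over $B$. By maximality
$\mathcal{G}' = \mathcal{G}$, so $s \in \Gamma(\mathcal{G})$. Hence
$\Gamma(\mathcal{F}) = \Gamma(\mathcal{G})$ is a finite $B$-module.
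\end{proof}

\section{Pure subalgebras}
\label{section-pure}

\noindent
A subring $B \subset C$ is {\it pure} if $M \to M \otimes_B C$ is injective for
every $B$-module $M$. Purity is stable under base change. It implies
$IC \cap B = I$ for all ideals $I \subset B$, so a pure subring of a Noetherian
ring is Noetherian. In this setting Lemma \ref{lemma-krull} is unnecessary, and
Section \ref{section-preliminary} alone gives Hashimoto's theorem.

\begin{theorem}[{\cite[Theorem 1]{hashimoto-pure}}]
\label{theorem-pure}
Let $R$ be Noetherian and let $C$ be a finite type $R$-algebra. Then every pure
$R$-subalgebra $B \subset C$ is of finite type over $R$.
\end{theorem}

\begin{proof}
The ring $B$ is Noetherian and each $B/I \subset C/IC$ is pure. By Noetherian
induction we may assume that $B \neq 0$ and that $B/I$ is of finite type for all
$I \neq 0$. If $f \in B$ is a nonzero zero divisor, the exact sequence
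$$
0 \longrightarrow B/\text{Ann}(f) \longrightarrow B \longrightarrow B/fB
\longrightarrow 0
$$
shows that $B$ is finite over any finite type subalgebra which surjects onto
both $B/\text{Ann}(f)$ and $B/fB$. Otherwise $B$ is a domain. Take $f$ as in
Lemma \ref{lemma-generic}, and a finite type subalgebra $B_0$ containing $f$
with $B = B_0 + fB$ and $B_0[1/f] = B[1/f]$. Let $S$ be the $f$-adic completion
of $B_0$. Then $B \otimes_{B_0} S$ is pure in the Noetherian ring
$C \otimes_{B_0} S$, hence Noetherian. By (iv), Lemma \ref{lemma-completion}
applies.
\end{proof}

\begin{thebibliography}{FvdK10}

\bibitem[AdJ10]{adj}
J. Alper and A. J. de Jong,
\emph{Invariant rings through categories},
arXiv:1011.2184 (2010).

\bibitem[Alp14]{alper}
J. Alper,
\emph{Adequate moduli spaces and geometrically reductive group schemes},
Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[AM69]{am}
M. F. Atiyah and I. G. Macdonald,
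\emph{Introduction to commutative algebra},
Addison-Wesley, 1969.

\bibitem[Fog83]{fogarty}
J. Fogarty,
\emph{Geometric quotients are algebraic schemes},
Adv. Math. \textbf{48} (1983), 166--171.

\bibitem[FvdK10]{fvdk}
V. Franjou and W. van der Kallen,
\emph{Power reductivity over an arbitrary base},
Doc. Math., Extra Volume Suslin (2010), 171--195.

\bibitem[Gir81]{giral}
J. M. Giral,
\emph{Krull dimension, transcendence degree and subalgebras of finitely
generated algebras},
Arch. Math. (Basel) \textbf{36} (1981), 305--312.

\bibitem[Has03]{hashimoto-quotients}
M. Hashimoto,
\emph{``Geometric quotients are algebraic schemes'' based on Fogarty's idea},
J. Math. Kyoto Univ. \textbf{43} (2003), 807--814.

\bibitem[Has05]{hashimoto-pure}
M. Hashimoto,
\emph{A pure subalgebra of a finitely generated algebra is finitely generated},
Proc. Amer. Math. Soc. \textbf{133} (2005), 2233--2235.

\bibitem[Nag64]{nagata}
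M. Nagata,
\emph{Invariants of a group in an affine ring},
J. Math. Kyoto Univ. \textbf{3} (1964), 369--377.

\bibitem[Ono84]{onoda}
N. Onoda,
\emph{Subrings of finitely generated rings over a pseudo-geometric ring},
Japan. J. Math. (N.S.) \textbf{10} (1984), 29--53.

\bibitem[Ses77]{seshadri}
C. S. Seshadri,
\emph{Geometric reductivity over arbitrary base},
Adv. Math. \textbf{26} (1977), 225--274.

\bibitem[Spr77]{springer}
T. A. Springer,
\emph{Invariant theory},
Lecture Notes in Math. 585, Springer, 1977.

\bibitem[vdK19]{vdk}
W. van der Kallen,
\emph{Reductivity properties over an affine base},
arXiv:1910.13749 (2019).

\end{thebibliography}

\end{document}
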